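\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\corb}{\tilde c_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}

\title{Numerical characterization of torus quotients by nef classes}
\author{Claude}
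\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Chern class criterion for torus quotients to nef classes of volume zero. Let $X$ be a compact K\"ahler klt space of dimension $n$ with $c_1(X)=0$, let $\beta$ be K\"ahler and let $\alpha$ be nef of numerical dimension at least $k+2$. If $\corb(X)\cdot\alpha^k\beta^{n-2-k}=0$, then $X$ contracts bimeromorphically to a torus quotient. The bound $k+2$ is optimal. For projective manifolds we also treat the borderline case, where $c_2(X)\cdot\alpha^{n-2}=0$ and $\alpha$ has numerical dimension $n-1$. Then $X$ is a crepant resolution of a torus quotient, or $\alpha^{n-1}$ vanishes on a pseudoeffective Cartier divisor of positive numerical dimension.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold $X$ of dimension $n$ with $c_1(X)=0$, every K\"ahler class $\alpha$ contains a Ricci-flat metric \cite{Yau}, and $c_2(X)\cdot\alpha^{n-2}$ measures the $L^2$ norm of its curvature. This number therefore vanishes exactly when $X$ is covered by a torus.

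The criterion has been extended to klt singularities. This was done in \cite{SBW,GKP,LuT} for projective varieties and in \cite{GK} for K\"ahler threefolds. Claudon, Graf and Guenancia proved it for K\"ahler spaces that are smooth in codimension two \cite[Theorem~A]{CGG22}, and then in general \cite{CGG24}. The general statement uses the orbifold Chern class $\corb(X)$, which equals $c_2(X)$ if $X$ is smooth in codimension two.

We ask how much positivity the criterion requires of $\alpha$. Let $\alpha$ be nef, i.e.\ a limit of K\"ahler classes, and let $\beta$ be K\"ahler. The numerical dimension $\nu(\alpha)$ is the largest $j$ with $\alpha^j\beta^{n-j}>0$. By a \emph{contraction} we mean a bimeromorphic map whose inverse contracts no divisor.

\begin{bigthm}\label{A}
Let $X$ be a compact K\"ahler space of dimension $n$ with klt singularities and $c_1(X)=0$. Let $\beta$ be a K\"ahler class, $\alpha$ a nef class and $0\le k\le n-2$. Assume that
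\[
\nu(\alpha)\ge k+2\qquad\text{and}\qquad \corb(X)\cdot\alpha^k\beta^{n-2-k}=0 .
\]
Then there is a contraction $X\dashrightarrow T/G$, where $T$ is a complex torus and $G$ is a finite group acting freely in codimension one, with the following properties.
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item\label{A1} A prime divisor $D$ is contracted if and only if $D\cdot\alpha^{k+1}\beta^{n-2-k}=0$.
\item\label{A2} If there is no such divisor, then $X\cong T/G$.
\end{enumerate}
\end{bigthm}

For $\alpha=\beta$ this is the known criterion. The bound on $\nu(\alpha)$ is optimal for all $1\le k\le n-2$. Indeed, let $Y\subset\mathbb P^{k+2}$ be a very general hypersurface of degree $k+3$, let $X$ be its product with a torus, and let $\alpha$ be the hyperplane class of $Y$. Then $\nu(\alpha)=k+1$ and $c_2(X)\cdot\alpha^k=0$. But $X$ is not a torus quotient, and it has no contractible divisor.

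Our second result goes below this bound for the original number $c_2(X)\cdot\alpha^{n-2}$. In the example with $k=n-2$, the curve class $\alpha^{n-1}$ vanishes on the divisors coming from $Y$. We show that divisors of this kind are the only obstruction. Here $\kappa_\sigma$ is Nakayama's numerical dimension \cite{Nak}. Thus $\kappa_\sigma(D)>0$ means that the positive part of the divisorial Zariski decomposition $D=P_\sigma(D)+N_\sigma(D)$ is not numerically trivial.

\begin{bigthm}\label{B}
Let $X$ be a projective manifold of dimension $n\ge2$ with $c_1(X)=0$. Let $\alpha\in N^1(X)_\R$ be nef with $\nu(\alpha)=n-1$ and $c_2(X)\cdot\alpha^{n-2}=0$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(B.\arabic*)}]
\item\label{B1} There is a crepant birational morphism $X\to T/G$, where $T$ is an abelian variety and $G$ is a finite group acting freely in codimension two, and $\alpha$ is pulled back from $T/G$.
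\item\label{B2} There is a pseudoeffective Cartier divisor $D$ with $\kappa_\sigma(D)>0$ and $D\cdot\alpha^{n-1}=0$.
\end{enumerate}
\end{bigthm}

\begin{bigcor}\label{C}
For a projective manifold $X$ of dimension $n\geq 2$, the following are equivalent.
\begin{enumerate}[label=\textup{(C.\arabic*)}]
\item\label{C1} We have $c_1(X)=0$, and $c_2(X)\cdot\alpha^{n-2}=0$ for a nef class $\alpha\in N^1(X)_\R$ such that $D\cdot\alpha^{n-1}>0$ for all pseudoeffective Cartier divisors $D\not\equiv0$.
\item\label{C2} $X$ is an \'etale quotient of an abelian variety.
\end{enumerate}
\end{bigcor}

The positivity condition in \ref{C1} does not force $\alpha$ to be big. It holds, for instance, whenever the hyperplane $(\alpha^{n-1})^\perp\subset N^1(X)_\R$ has no nonzero rational point.

\subsection*{Strategy of proof}

We do not know that $\alpha$ contains a current with any pointwise positivity. We use instead that, for small $t>0$, one can choose a K\"ahler form in $\alpha+t\beta$ (on a modification, after a small perturbation) whose $(n-1)$-st power dominates a controlled multiple of a \emph{fixed} form $\Psi$. The corresponding Hermite--Einstein metrics $h_t$ on $T_X$ then have curvature bounded in $L^1$ with respect to $\Psi$.

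In Theorem~\ref{A} this curvature tends to zero, and the limit is flat. In Theorem~\ref{B} it is only bounded, and we compare $h_t$ with the Ricci-flat metric of $\alpha+t\beta$, rescaled to fixed volume. If the two drift apart, a subsheaf of $T_X$ appears in the limit. Otherwise the Ricci-flat metrics do not collapse and are almost flat, and Bieberbach's theorem produces a subsheaf of $\Sym^m\Omega_X$. In both cases we arrive at a subsheaf of degree zero against $\alpha^{n-1}$, and we conclude with the decomposition theorem \cite{BGL}.

\subsection*{Relation to earlier and recent work}

Guenancia and P\u aun \cite{GP} gave an analytic proof of the criterion for a K\"ahler class. Zhang, Zhang and Zhang \cite{ZZZ} extended it to products of different K\"ahler classes. For nef and big classes, semipositivity of $\corb$ is proved in \cite{IJZ} and the Bogomolov--Gieseker equality is studied in \cite{Jin}; see also \cite{BCDG} for Fujiki manifolds. The case $k=n-2$ of Theorem~\ref{A}, where $\alpha$ is big, is close to these results. What is new here is that $\alpha$ may have volume zero and need not be rational. Semiample divisors orthogonal to $c_2$ on Calabi--Yau threefolds were studied by Oguiso and Sakurai \cite{Ogu,OS}.

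The thresholds $k+2$ and $k+1$ are the supercritical and critical ones of Shenfeld--van Handel \cite{SvH} and Hu--Xiao \cite{HX}, and Lemma~\ref{hodge} is in the spirit of the latter paper. The dominating forms come from a theorem of Datar and Pingali \cite{DP}. Section~\ref{sec limits} adapts the limiting argument of Uhlenbeck and Yau \cite{UY} to $L^1$ curvature bounds.

\subsection*{Open problems}

We expect that in case \ref{B2} a torus factor still splits off, up to bimeromorphic maps and quasi-\'etale covers. We do not prove this, nor do we prove Theorem~\ref{B} for singular spaces. See Section~\ref{sec open}.

\section{Nef classes and dominating forms}

We first recall what we need about Chern classes. Let $X$ be a compact K\"ahler klt space with $c_1(X)=0$. The class $\corb(X)$ is compatible with quasi-\'etale covers and additive in products. It is non-negative on any product of $n-2$ nef classes, by \cite[Theorem~1.3]{IJZ} and continuity. It vanishes on the power of a K\"ahler class only if $X$ is a quasi-\'etale quotient of a torus \cite{CGG24}.

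We write $F_h=i\Theta(h)$ for the curvature of a hermitian metric, and $F_h^\circ$ for its trace-free part. For a bundle $E$ on a compact K\"ahler manifold or orbifold $(Y,\chi)$, one has
\begin{equation}\label{CW}
\int|F_h|^2\chi^n=C_n\,(2c_2-c_1^2)(E)\cdot[\chi]^{n-2}+\int|\Lambda_\chi F_h|^2\chi^n,\qquad C_n>0 .
\end{equation}

\begin{lem}\label{hodge}
Let $\alpha,\beta$ be nef classes on a compact K\"ahler manifold with $\alpha^j\beta^{n-j}>0$ for $0\le j\le l+1$. Let $M$ be a real $(1,1)$-class with $M^2\alpha^j\beta^{n-2-j}\ge0$ for all $j$. If $M\alpha^l\beta^{n-1-l}=0$, then $M\beta^{n-1}=0$.
\end{lem}

\begin{proof}
Suppose that $M\alpha^j\beta^{n-1-j}=0$ with $1\le j\le l$. By the Hodge index theorem, the form $\langle x,y\rangle=xy\,\alpha^{j-1}\beta^{n-1-j}$ has at most one positive eigenvalue. Since $\langle\alpha,\alpha\rangle>0$, $\langle\alpha,M\rangle=0$ and $\langle M,M\rangle\ge0$, the class $M$ lies in its kernel. Hence $M\alpha^{j-1}\beta^{n-j}=\langle M,\beta\rangle=0$, and we conclude by descending induction.
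\end{proof}

On a singular space we apply this lemma on a resolution.

\begin{lem}[Null divisors]\label{null}
Let $X$ be a normal $\Q$-factorial projective variety. Let $\beta$ be ample, or the pull-back of an ample class under a small birational morphism. Let $\alpha$ be nef with $\alpha^j\beta^{n-j}>0$ for $j\le l+1$, and set $\gamma=\alpha^l\beta^{n-1-l}$. Then $\gamma$ is positive on every nonzero movable divisor class. Only finitely many prime divisors $D$ satisfy $D\cdot\gamma=0$, and there is $c>0$ such that all the others satisfy $D\cdot\gamma\ge c\,D\cdot\beta^{n-1}$.
\end{lem}

\begin{proof}
The class $\beta^{n-1}$ is positive on all nonzero pseudoeffective classes, so the first claim follows from Lemma~\ref{hodge}. If the rest failed, there would be distinct primes $D_i$ such that $M_i=D_i/(D_i\cdot\beta^{n-1})$ converges to a class $M$ with $M\cdot\gamma=0$ and $M\cdot\beta^{n-1}=1$. But $M^2=\lim M_iM_{i+1}$ is non-negative on products of nef classes. This contradicts Lemma~\ref{hodge}.
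\end{proof}

\begin{lem}\label{contract}
Let $X$ be a $\Q$-factorial projective klt variety with $K_X\equiv0$, and $N$ a reduced divisor with $\kappa_\sigma(N)=0$. There is a contraction $X\dashrightarrow X'$ to a variety of the same kind which contracts exactly the components of $N$.
\end{lem}

\begin{proof}
We have $N=N_\sigma(N)$. So for $H$ ample and $\delta>0$ small and rational, $N_\sigma(N+\delta H)$ has support $N$. Choose a klt boundary $\Delta$ proportional to the big divisor $N+\delta H$, and take a minimal model of $(X,\Delta)$ \cite{BCHM}.
\end{proof}

\begin{prop}[Domination]\label{dom}
Let $Y$ be a projective manifold, $a,b\in N^1(Y)_\R$ nef classes and $\eta\in b$ a smooth semipositive form. Let $\kappa$ be a K\"ahler form in an ample class. Assume that $\delta>0$ and that $a^{n-1}\cdot D\ge\delta\,b^{n-1}\cdot D$ for all prime divisors $D$. Then for every $\sigma>0$ there is a K\"ahler form $\chi\in a+\sigma[\kappa]$ with
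\[
\chi^{n-1}\ge\frac{\delta}{2n}\,\eta^{n-1}.
\]
\end{prop}

\begin{proof}
We use the following case of \cite[Theorem~1.1]{DP}, in which only the coefficient $c_1=c>0$ is nonzero. Let $a'$ be a K\"ahler class and $\eta'$ a K\"ahler form on $Y$. If $a'^n>c\,[\eta']^{n-1}a'$, and $n\,a'^{n-1}\cdot D>c\,[\eta']^{n-1}\cdot D$ for all prime divisors $D$, then $a'$ contains a K\"ahler form with $n\chi^{n-1}>c\,\eta'^{n-1}$.

Take $a'=a+\sigma[\kappa]$ and $\eta'=\eta+\tau\kappa$. For $\tau>0$ small and all $D$,
\[
a'^{n-1}\cdot D\ge\big(\delta b^{n-1}+\sigma^{n-1}[\kappa]^{n-1}\big)\cdot D\ge\delta\,[\eta']^{n-1}\cdot D .
\]
By linearity this also holds with the ample class $a'$ in place of $D$. So the result applies with $c=\delta/2$.
\end{proof}

\section{Limits of metrics with integrable curvature}\label{sec limits}

\begin{setup}\label{setup}
Let $q\colon Y\to X'$ be a birational morphism from a projective manifold or orbifold to a normal projective variety of dimension $n\geq2$. Let $\eta$ be the pull-back of a K\"ahler form on $X'$, and $\Psi=\eta^{n-1}$. Let $U\subset X'$ be a smooth Zariski open set, with complement of codimension at least two, over which $q$ is an isomorphism. Degrees are taken with respect to $[\Psi]$. Let $(V,h_0)$ be a hermitian holomorphic (orbifold) bundle on $Y$ of rank $m$ and degree zero, and put $F_0=F_{h_0}$.
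\end{setup}

Let $\Phi$ be a smooth closed semipositive $(n-1,n-1)$-form. For a $1$-form $\xi=\xi'+\xi''$, decomposed by type, we define the measure
\[
|\xi|^2_\Phi=i\big(\xi'\wedge\overline{\xi'}+\overline{\xi''}\wedge\xi''\big)\wedge\Phi .
\]
For bundle-valued forms we sum over a unitary frame. Convergence in measure and medians refer to a fixed smooth probability measure which is positive on $U$. Functions $f_j$ are \emph{bounded in measure} if the measure of $\{|f_j|>K\}$ tends to zero as $K\to\infty$, uniformly in $j$.

\subsection{Cut-off functions}

\begin{lem}\label{trunc}
Suppose that the negative part of $\ddb f\wedge\Phi$ has mass at most $b$. Then $\int|\ddb f\wedge\Phi|\le2b$, and $\int_{\{f\in I\}}|df|^2_\Phi\le Cb\,|I|$ for every interval $I$. If $\Phi=\Psi$ and a sequence $f_j$ satisfies the assumption with the same $b$, then $f_j$ minus its median is bounded in $L^1_{\rm loc}(U)$, hence in measure.
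\end{lem}

\begin{proof}
The total integral of $\ddb f\wedge\Phi$ is zero, which gives the first bound. For the second, multiply by the truncation of $f$ to $I$ and integrate by parts. Now suppose that $f_j$ has median zero. On a large connected domain $U'\Subset U$, the Sobolev--Poincar\'e inequality gives $\|\min(f_j^\pm,K)\|^2_{L^p}\le CK$ for some $p>2$. So $\{|f_j|>K\}\cap U'$ has measure $O(K^{-p/2})$.
\end{proof}

A \emph{cut-off sequence} is a sequence of Lipschitz functions $\zeta_j\colon Y\to[0,1]$ with $\zeta_j\to1$ in measure and $\int|d\zeta_j|^2_\Psi\to0$. Products of cut-off sequences are cut-off sequences. Fix a smooth function $\theta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. If $f_j$ is as in the last part of Lemma~\ref{trunc} and is bounded in measure, then $\theta(f_j/K_j)$ is a cut-off sequence for any $K_j\to\infty$. Taking $f=-\log|s|^2$, for a nonzero section $s$ of a line bundle vanishing on $Y\setminus U$, we get a cut-off sequence $(\rho_K)$ with compact supports in $U$.

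\subsection{Comparing two metrics}

Let $S\subset V$ be a smooth subbundle with $h$-orthogonal projector $P$. Write $(1-P)\nabla^hP=B'+B''$, decomposed by type. As a map $S\to V/S$, the form $B''$ does not depend on $h$, and it vanishes if and only if $S$ is holomorphic. The trace $c(S,h)$ of the curvature of the projected connection satisfies
\begin{equation}\label{gauss}
c(S,h)\wedge\Phi=\tr(PF_h)\wedge\Phi-|B'|^2_\Phi+|B''|^2_\Phi .
\end{equation}

Let $h'=h(A\,\cdot,\cdot)$ be a second metric with $\det A=1$, and let $a_1\ge\dots\ge a_m$ be the eigenvalues of $A$. Set
\[
w_r(h,h')=\log\tr\Lambda^rA,\qquad f_r(h,h')=2w_r-w_{r-1}-w_{r+1}=\log(a_r/a_{r+1})+O(1).
\]
Then $1+w_1$ is comparable to $1+|\log A|$, and $|\log A|$ is the pointwise distance between the two metrics. We say that metrics $h_j$ are bounded in measure if $w_1(h_0,h_j)$ is.

\begin{lem}\label{Q}
Let $\pi_r=\Lambda^rA/\tr\Lambda^rA$, and let curvatures act on $\Lambda^rV$. Then
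\begin{equation}\label{Q1}
\ddb w_r=Q_r+\tr\big(\pi_r(F^\circ_h-F^\circ_{h'})\big)\qquad\text{with}\quad Q_r\ge0 .
\end{equation}
On $\{w_1\le K\}$ one has
\begin{equation}\label{Q2}
|\nabla^hA|^2_\Phi\le C_K\,Q_1\wedge\Phi .
\end{equation}
Where $\lambda=a_r/a_{r+1}$ is large, the sum $S$ of the eigenspaces of $a_{r+1},\dots,a_m$ satisfies
\begin{equation}\label{Q3}
Q_r\wedge\Phi\ge(1-C/\lambda)\big(|B'|^2_\Phi+\lambda\,|B''|^2_\Phi\big),
\end{equation}
the norms being those of $h$.
\end{lem}

\begin{proof}
We have $F_{h'}=F_h+i\db(A^{-1}\partial^hA)$ and $\tr F_{h'}=\tr F_h$. Let $x_{uv}$ be the entries of $\partial^hA$ in a unitary eigenbasis, and abbreviate $i\,x\wedge\bar x$ to $|x|^2$. Taking the trace against $A$ gives \eqref{Q1} for $r=1$, with
\[
Q_1=\sum_{u\ne v}\frac{|x_{uv}|^2}{a_u\tr A}+\bigg(\sum_u\frac{|x_{uu}|^2}{a_u\tr A}-\frac{|\sum_u x_{uu}|^2}{(\tr A)^2}\bigg).
\]
The bracket is the variance of the forms $x_{uu}/a_u$ for the weights $a_u/\tr A$. So $Q_1\ge0$. These forms sum to zero because $\det A=1$, and \eqref{Q2} follows.

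For $r=1$, the entries of $B'$ are $-x_{1v}/(a_1-a_v)$, and those of $B''$ are conjugate to $-x_{u1}/(a_1-a_u)$. This gives \eqref{Q3}. For general $r$, apply the same computation to $\Lambda^rV$. The top eigenline there is $\det S^\perp$, whose second fundamental form has the same entries as that of $S^\perp$.
\end{proof}

Note that $\pi_r$ is positive of trace one and self-adjoint for both metrics. So each curvature term in \eqref{Q1} is bounded by the norm of that curvature in its own metric.

\subsection{Subsheaves in the limit}

\begin{lem}\label{weak}
Let $\zeta_j$ be a cut-off sequence and $S_j\subset V$ smooth subbundles of rank $r$, defined near $\operatorname{supp}\zeta_j$. Assume that, with respect to $h_0$,
\[
\int\zeta_j|B_j''|^2_\Psi\to0,\qquad\limsup\int\zeta_j\big(|B_j'|^2_\Psi-\tr(P_jF_0^\circ)\wedge\Psi\big)\le b .
\]
Then $V$ has a coherent subsheaf of rank $r$ and degree at least $-b/2\pi$.
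\end{lem}

\begin{proof}
Along a subsequence, $\zeta_jP_j$ converges weakly in $W^{1,2}_{\rm loc}(U)$ and almost everywhere to a projector $P$ of rank $r$ with $(1-P)\db P=0$. By lower semicontinuity,
\[
\int|(1-P)\partial P|^2_\Psi-\int\tr(PF_0^\circ)\wedge\Psi\le b .
\]
By the regularity theorem for weakly holomorphic subbundles \cite{UY}, $P$ defines a coherent subsheaf of $V|_U$. Its Pl\"ucker coordinates in a rational frame extend meromorphically to $X'$ by Levi's theorem. It therefore extends to a saturated subsheaf $S\subset V$. By the Chern--Weil formula, the left-hand side above equals $-2\pi\deg S$.
\end{proof}

In the next two lemmas, $h_j$ are metrics on $V$ with
\begin{equation}\label{hyp}
\det h_j=\det h_0,\qquad\limsup\int|F^\circ_{h_j}\wedge\Psi|\le b .
\end{equation}
The constant $C$ in their statements depends only on $m$ and $n$.

\begin{lem}[Degeneration]\label{deg}
Under \eqref{hyp}, either a subsequence of $h_j$ is bounded in measure, or $V$ has a subsheaf of rank strictly between $0$ and $m$ and of degree at least $-Cb$.
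\end{lem}

\begin{proof}
By \eqref{Q1}, Lemma~\ref{trunc} applies to the functions $f_r(h_0,h_j)$. If all their medians are bounded, then $h_j$ is bounded in measure. Otherwise we may assume that the medians $R_j$ tend to infinity for some $r$. Then $\zeta_j=1-\theta(4f_r/R_j)$ is a cut-off sequence, and $a_r/a_{r+1}\to\infty$ uniformly on its support. Let $S_j$ be the subbundle from \eqref{Q3}. On that support, $\tr(\pi_rF_0^\circ)=-\tr(P_jF_0^\circ)+o(1)$. Integrating \eqref{Q1} yields
\[
\int Q_r\wedge\Psi\le Cb+\int\zeta_j\tr(P_jF_0^\circ)\wedge\Psi+o(1).
\]
Now use \eqref{Q3} and Lemma~\ref{weak}.
\end{proof}

\begin{lem}[Change of metric]\label{change}
Assume \eqref{hyp} and that $h_j$ is bounded in measure. Let $\zeta_j$ be a cut-off sequence and $S_j$ smooth subbundles of rank $r$ near $\operatorname{supp}\zeta_j$. Assume that, with respect to $h_j$,
\[
\int_{\{\zeta_j>0\}}|B_j''|^2_\Psi\to0,\qquad\limsup\int_{\{\zeta_j>0\}}|B_j'|^2_\Psi\le b .
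\]
Then $V$ has a subsheaf of rank $r$ and degree at least $-Cb$.
\end{lem}

\begin{proof}
Put $w=w_1(h_0,h_j)$. Fix $K\geq1$ and set $\theta_K=\theta(w/K)$. All terms $o(1)$ refer to $j\to\infty$ with $K$ fixed. On $\{w\le2K\}$ the two metrics are uniformly equivalent, and by \eqref{Q1} and \eqref{Q2} their connections differ by a form bounded in $L^2(\Psi)$.

Let $u=\log\det(h_j|_{S_j})-\log\det(h_0|_{S_j})$. Then $|u|\le Cw$, and $du$ is bounded in $L^2(\Psi)$ on $\{\zeta_j\theta_K>0\}$. On this set, the $(0,1)$-parts of the two unitary connections on $\det S_j$ differ by $O(|B''_j|)$. Hence
\[
c(S_j,h_j)-c(S_j,h_0)=-\ddb u+d\xi,\qquad|\xi|\le C_K|B_j''| .
\]
Multiply by $\zeta_j\theta_K\Psi$ and integrate by parts, twice for the first term. The terms containing $d\zeta_j$ or $\xi$ are $o(1)$. What remains is bounded by
\begin{equation}\label{flux}
\int\zeta_j\,|u|\,|\ddb\theta_K\wedge\Psi|\le C\int_{\{K\le w\le2K\}}\Big(|\ddb w\wedge\Psi|+K^{-1}|dw|^2_\Psi\Big).
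\end{equation}

By \eqref{Q1}, $\ddb w\wedge\Psi\ge-\tau$ with $\tau=|F^\circ_{h_j}\wedge\Psi|+|F^\circ_0\wedge\Psi|$. Let $\vartheta$ increase linearly from $0$ to $1$ on $[K/2,2K]$ and be constant on either side. Then
\[
\int\vartheta(w)\,(\ddb w\wedge\Psi+\tau)+\frac12\int\vartheta'(w)\,|dw|^2_\Psi=\int\vartheta(w)\,\tau\le b+\ep_K+o(1),
\]
where $\ep_K=\sup_j\int_{\{w>K/2\}}|F_0^\circ\wedge\Psi|$ tends to zero as $K\to\infty$. So \eqref{flux} is at most $C(b+\ep_K)+o(1)$. Using \eqref{gauss} for both metrics, we find that with respect to $h_0$
\[
\int\zeta_j\theta_K\big(|B_j'|^2_\Psi-\tr(P_jF_0^\circ)\wedge\Psi\big)\le C(b+\ep_K)+o(1),\qquad\int\zeta_j\theta_K|B''_j|^2_\Psi=o(1).
\]
Let $K=K_j$ tend to infinity slowly, and apply Lemma~\ref{weak}.
\end{proof}

\begin{lem}[Flat limits]\label{flat}
Assume that every subsheaf of $V$ of rank strictly between $0$ and $m$ has negative degree. If $V$ carries metrics $h_j$ with $\int_U|F_{h_j}|_\eta\,\eta^n\to0$, then $V|_U$ has a flat hermitian metric.
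\end{lem}

\begin{proof}
Write $h_j=e^{u_j}h_0(A_j\cdot,\cdot)$ with $\det A_j=1$. Then $m\,\ddb u_j=\tr F_0-\tr F_{h_j}$. By Lemma~\ref{trunc}, after adding constants, $u_j$ subconverges as a distribution on $U$ to a solution $u$ of $m\,\ddb u=\tr F_0$. This solution is smooth.

By Lemma~\ref{deg} with $b=0$ and Lemma~\ref{trunc}, we may assume that $\log\tr A_j$ is bounded in $L^1_{\rm loc}(U)$. On a small ball in $U$, let $v_j\ge0$ solve $\ddb v_j\wedge\Psi=-|F^\circ_{h_j}\wedge\Psi|$ with zero boundary values. Then $v_j\to0$ in $L^1$, and the energy of $\zeta_j=\theta(v_j)$ tends to zero. By \eqref{Q1} and the mean value inequality, $\log\tr A_j\le v_j+C$ on a smaller ball. There, on $\{\zeta_j>0\}$, the endomorphisms $A_j^{\pm1}$ are uniformly bounded, and $\nabla A_j$ is bounded in $L^2$ by \eqref{Q2}.

Along a diagonal subsequence, $A_j$ therefore converges in measure on $U$ to some $A\in W^{1,2}_{\rm loc}$ with $A^{\pm1}$ locally bounded. On each ball, $\zeta_jA_j^{-1}\partial A_j$ converges weakly to $A^{-1}\partial A$. Applying $\db$ gives $i\db(A^{-1}\partial A)=-F_0^\circ$. So in a holomorphic frame, the matrix $H$ of $e^uh_0(A\cdot,\cdot)$ has $H^{-1}\partial H$ holomorphic. Such a metric is smooth and flat.
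\end{proof}

\section{Characterization of torus quotients}

We now prove Theorem~\ref{A}. Set $\alpha_t=\alpha+t\beta$ and $\gamma=\alpha^{k+1}\beta^{n-2-k}$. Call a prime divisor \emph{null} if it has degree zero on $\gamma$. We use the terms irreducible Calabi--Yau (ICY) and irreducible holomorphic symplectic (IHS) as in \cite{CGG22}, counting surfaces as IHS.

\begin{prop}\label{ICY}
In the situation of Theorem~\ref{A}, assume that $X$ is ICY and $k\ge1$. Then there is a contraction from $X$ to a quasi-\'etale quotient of an abelian variety which contracts exactly the null divisors.
\end{prop}

\begin{proof}
\emph{Step 1: The models.} Since $H^2(X,\mathcal O_X)=0$, the variety $X$ is projective and $\alpha,\beta\in N^1(X)_\R$. Its tangent sheaf is stable for all ample classes \cite{GGK}. On a small $\Q$-factorialization, Lemma~\ref{null} shows that the sum $N$ of the null divisors is finite and that $P_\sigma(N)\equiv0$. Let $X\dashrightarrow X'$ be the contraction of $N$ from Lemma~\ref{contract}, and let $H$ be ample on $X'$. By \cite{Gue}, $T_{X'}$ is a direct sum of $H$-stable sheaves of degree zero.

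Let $p\colon Y_0\to X$ and $q\colon Y_0\to X'$ be a common resolution. By a theorem of Xu \cite{LiT}, there is a projective birational morphism $\widehat X\to X$ from an orbifold which is an isomorphism over the locus of quotient singularities. The complement of that locus has codimension at least three. By functorial resolution in charts, choose a projective orbifold $Y$ dominating $\widehat X$ and $Y_0$ birationally, and let $E$ be the pull-back of $T_{\widehat X}$. We may assume that the summands of $T_{X'}$ induce subbundles of $E$. We are in Setup~\ref{setup} with $\eta\in q^*H$, and we choose $U$ so that $E|_U=T_U$.

\smallskip
\emph{Step 2: The curvature estimate.} Since $C\beta-\alpha$ is K\"ahler for large $C$, semipositivity of $\corb$ gives $\corb(X)\cdot\alpha^j\beta^{n-2-j}=0$ for all $j\ge k$. Hence
\[
\corb(X)\cdot\alpha_t^{n-2}=O(t^{n-1-k}).
\]
A prime divisor $D\subset Y_0$ is either $q$-exceptional or the transform of a divisor of $X$ which is not null. By Lemma~\ref{null}, in both cases
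\[
p^*\alpha_t^{n-1}\cdot D\ge t^{n-2-k}\,\gamma\cdot p_*D\ge c\,t^{n-2-k}\,q^*H^{n-1}\cdot D .
\]
Apply Proposition~\ref{dom}, pull back to $Y$, and add $\sigma$ times a fixed orbifold K\"ahler form. We get a K\"ahler form $\chi$ on $Y$ with $\chi^{n-1}\ge c'\,t^{n-2-k}\Psi$, whose class tends to $p^*\alpha_t$ as $\sigma\to0$.

For $\sigma$ small in terms of $t$, the bundle $E$ is $[\chi]$-stable. This is the openness of stability \cite[Proposition~3.4]{CGG22}, whose proof is the same on orbifolds. Let $h_t$ be a Hermite--Einstein metric on $E$ for $\chi$ \cite{UY,Fau}. The class $c_1(E)$ is supported over a subset of codimension at least three in $X$. So \eqref{CW} gives $\int|F_{h_t}|_\chi^2\,\chi^n\le Ct^{n-1-k}$ for small $\sigma$. Therefore
\[
\int_U|F_{h_t}|_\eta\,\eta^n\le C\int|F_{h_t}|_\chi\,\chi\wedge\Psi
\le C\Big(t^{-(n-2-k)}\int|F_{h_t}|^2_\chi\,\chi^n\Big)^{1/2}\Big(\int\chi\wedge\Psi\Big)^{1/2}\le C\sqrt t .
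\]

\smallskip
\emph{Step 3: Flatness.} Let $V\subset E$ be the subbundle given by a stable summand of $T_{X'}$. It has degree zero, so by \eqref{gauss} its second fundamental form tends to zero in $L^2(\Psi)$. The curvature of $h_t|_V$ thus tends to zero in $L^1(U,\eta)$, and $V|_U$ is flat by Lemma~\ref{flat}. Hence the tangent bundle is flat on $U$, and then on $X'_{\rm reg}$. A projective klt variety with this property is a quasi-\'etale quotient of an abelian variety \cite[Corollary~1.16]{GKP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: The factors.} By \cite{BGL}, a quasi-\'etale cover $\widetilde X\to X$ is a product of a torus and of ICY and IHS varieties. Write $\widetilde X=W\times W'$, where $W$ is one of the irreducible factors and has dimension $d$. Since $H^1(W,\R)=0$, the classes $\alpha$ and $\beta$ split, and $\nu(\alpha)=\nu(\alpha_W)+\nu(\alpha_{W'})$. All terms in the expansion of $\corb(\widetilde X)\cdot\alpha^k\beta^{n-2-k}$ are non-negative, so all of them vanish. In particular,
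\[
\corb(W)\cdot\alpha_W^j\beta_W^{d-2-j}=0\quad\text{for}\quad j=\max\{0,k-\nu(\alpha_{W'})\}.
\]
As $W$ is not a torus quotient, we have $j\ge1$, and so $j\le\nu(\alpha_W)-2$.

Suppose that $W$ is IHS, with $d=2e$ and Beauville--Bogomolov form $q_W$. The polynomial $P(s)=q_W(s\alpha_W+\beta_W)$ has some degree $\delta\le2$ and positive coefficients up to that degree. By the Fujiki relations (see \cite[\S7]{CGG24} for $\corb$), $(s\alpha_W+\beta_W)^{d}$ and $\corb(W)\cdot(s\alpha_W+\beta_W)^{d-2}$ are positive multiples of $P^e$ and $P^{e-1}$. Thus $j\le e\delta-2\le(e-1)\delta$, and the coefficient of $s^j$ in $P^{e-1}$ is positive. This is a contradiction.

So $W$ is ICY, and Proposition~\ref{ICY} applies with $j$ in place of $k$. If it contracts $D$, then $\alpha$ has numerical dimension at most $j+\nu(\alpha_{W'})=k$ on $D\times W'$. Taking the product over all factors, we get a contraction $\widetilde X\dashrightarrow T_1/G_1$ to a quasi-\'etale torus quotient which contracts only null divisors.

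It contracts all of them. Otherwise a multiple of the image of a null divisor would be base point free, as for any effective divisor on a torus quotient. On a resolution we would get a nef class $M$ with $M\cdot\gamma=0$ and $M\cdot\beta^{n-1}>0$, contradicting Lemma~\ref{hodge}.

\smallskip
\emph{Step 2: Descent.} Let $X^\circ$ be the complement in $X_{\rm reg}$ of the null divisors and of a suitable analytic set of codimension two. By Step~1, $X^\circ$ has a finite \'etale cover which is an open subset of $T_1$ with complement of codimension at least two. By purity, its Galois closure is an open subset of the same kind in a torus $T$. The Galois group $G$ acts by affine maps, since holomorphic $1$-forms extend to $T$. This gives the contraction $X\dashrightarrow T/G$ and proves \ref{A1}.

If there is no null divisor, the Galois cover extends to a quasi-\'etale cover $X_1\to X$, and $X_1\dashrightarrow T$ is an isomorphism in codimension one. This map is holomorphic because $X_1$ has rational singularities. Since $T$ is smooth, it is an isomorphism. This proves \ref{A2}.
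\end{proof}

\section{Two results on Einstein metrics}

\subsection{Changing the K\"ahler form}

A Ricci-flat metric is Hermite--Einstein for its own K\"ahler form, which need not dominate $\Psi$. The next result moves it to another form in the same class.

\begin{prop}\label{transport}
Let $(Y,\chi_0)$ be a compact K\"ahler manifold, $v=\int\chi_0^n$, and $(E,g)$ a hermitian holomorphic bundle with
\[
\tr F_g=0,\qquad c_2(E)\cdot[\chi_0]^{n-2}\le C_0v,\qquad\int|\Lambda_{\chi_0}F_g|^2\chi_0^n\le v .
\]
Let $\chi_1=\chi_0+\ddb\psi\ge\chi_0/2$, where $|\psi|\le M$ and $M\ge1$. Then there is a metric $g'=ge^s$ with $\tr s=0$ and
\[
\int|s|^2\chi_0^n\le CM^2v,\qquad\int|F_{g'}\wedge\chi_1^{n-1}|\le Cv .
\]
The constant $C$ depends only on $C_0$, $n$ and the rank of $E$.
\end{prop}

\begin{proof}
Let $\chi_\tau=\chi_0+\tau\,\ddb\psi$ for $0\le\tau\le1$, and let $\|\cdot\|$ be the norm of $L^2(\chi_0^n)$. Donaldson's functional \cite{Don} is
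\[
\mathcal M_\tau(g')=n\int R(g',g)\wedge\chi_\tau^{n-1},\qquad\text{where}\quad\ddb R(g',g)=\tfrac12\big(\tr F_g^2-\tr F_{g'}^2\big).
\]
It is convex along geodesics, and its gradient is $K_\tau(g')=nF_{g'}\wedge\chi_\tau^{n-1}/\chi_0^n$. The space of metrics has non-positive curvature, so $\mathcal M_\tau+\frac\lambda2\|s\|^2$ is $\lambda$-convex for $\lambda>0$. Its critical point equation is
\[
K_\tau(ge^s)+\lambda s=0 .
\]
This is the perturbed equation of \cite{UY}, with a smooth positive function in place of the constant in front of $s$. As there, the maximum principle bounds $s$ and the linearization is invertible. So there is a unique solution $s_\lambda$, and it depends smoothly on $\tau$. Taking traces shows that $\tr s_\lambda=0$.

Let $m_\lambda(\tau)$ be the minimal value, and set $y=m_{2\lambda}-m_\lambda$. Testing the functional for $\lambda$ at $s_{2\lambda}$ gives $y\ge\frac\lambda2\|s_{2\lambda}\|^2$. Its gradient at that point is $-\lambda s_{2\lambda}$. By $\lambda$-convexity, the two minimizers are at distance at most $\|s_{2\lambda}\|$, so $\|s_\lambda\|\le2\|s_{2\lambda}\|$.

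As the minimizer is a critical point, we have
\[
m_\lambda'(\tau)=\tfrac{n(n-1)}2\int\psi\,\big(\tr F_g^2-\tr F^2_{ge^{s_\lambda}}\big)\wedge\chi_\tau^{n-2}.
\]
The term involving $F_g$ cancels in $y'$. By \eqref{CW} and $\chi_\tau\ge\chi_0/2$,
\[
y'\le CM\big(v+\lambda^2\|s_\lambda\|^2+\lambda^2\|s_{2\lambda}\|^2\big)\le CM(v+\lambda y).
\]
Take $\lambda=1/M$. By convexity, $y(0)\le-m_\lambda(0)\le\|K_0(g)\|^2/2\lambda\le Mv$. Gronwall's lemma gives $y(1)\le CMv$. At $\tau=1$, the solution $s=s_{2\lambda}$ therefore has $\|s\|^2\le CM^2v$ and $\|K_1(ge^s)\|^2\le Cv$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Almost flat metrics}

\begin{prop}\label{bieberbach}
Let $(X_j,g_j)$ be compact Ricci-flat K\"ahler manifolds of dimension $n$, with fixed volume, bounded diameter and $\int|F_{g_j}|^2\to0$. Along a subsequence, there are $m\ge1$ and smooth sections $s_j$ of $\Sym^m\Omega_{X_j}$ with $|s_j|\to1$ in measure and $\int|\nabla s_j|^2\to0$.
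\end{prop}

\begin{proof}
We use the following results of \cite{CC,CN}. A subsequence converges in the Gromov--Hausdorff sense to a compact space $Z=\mathcal R\sqcup\mathcal S$. The set $\mathcal R$ is open, connected and of full volume, and the convergence is smooth there. The $r$-neighbourhood of $\mathcal S$ has volume $O(r^3)$. In our case $\mathcal R$ is a flat K\"ahler manifold. We show that its holonomy is finite.

\smallskip
\emph{Step 1: Generic planes avoid $\mathcal S$.} For a unitary frame $x$ of $\mathcal R$, the map $\exp_x$ is a holomorphic local isometry from a star-shaped open set $\mathcal D_x\subset\C^n$ to $\mathcal R$. Fix a real $2$-plane $\Pi\subset\C^n$. Suppose that the largest open disc in $\Pi\cap\mathcal D_x$ centred at $0$ has radius at most $L$. On this disc $\exp_x$ is $1$-Lipschitz, and its continuous extension sends some boundary point to $\mathcal S$. So for all small $r$, it sends some point of the disc lying on the square grid of mesh $r$ into the $3r$-neighbourhood of $\mathcal S$.

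The geodesic frame flow preserves the Liouville measure, and there are $O(L^2r^{-2})$ grid points to consider. Letting $r\to0$, we see that such frames form a null set. By Fubini's theorem we can fix $x$ such that $\mathcal D_x$ contains almost every plane. Then $\mathcal D_x$ has full measure, and $\exp_x$ extends to a $1$-Lipschitz map $e\colon\C^n\to Z$.

\smallskip
\emph{Step 2: The deck group.} On $\mathcal D=e^{-1}(\mathcal R)$, read in flat charts, the Lipschitz map $e$ has unitary differential almost everywhere. It is therefore holomorphic, and hence a local isometry. The set $\mathcal D$ is connected, since it contains the dense connected set $\mathcal D_x$. Paths of finite length lift by completeness of $\C^n$, so $\mathcal D\to\mathcal R$ is a covering.

Given two points of a fibre, let $\phi\in\C^n\rtimes U(n)$ send the first to the second, with $e\phi=e$ near the first. The set of points of $\mathcal D$ near which $e\phi=e$ is open. It is also closed, because at a limit point both maps take the same value in $\mathcal R$ and are thus local isometries there. So $e\phi=e$ on $\C^n$.

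Hence $\mathcal R=\mathcal D/\Gamma$ for a discrete subgroup $\Gamma\subset\C^n\rtimes U(n)$ of finite covolume. By Bieberbach's theorem, its linear part is finite.

\smallskip
\emph{Step 3: The sections.} A nonzero invariant homogeneous polynomial of degree $m\ge1$ gives a parallel section of $\Sym^m\Omega_{\mathcal R}$ of norm one. Cutting it off at distance $r$ from $\mathcal S$ costs energy $O(r)$. Transplant it to $X_j$ by smooth convergence, and let $r\to0$ slowly.
\end{proof}

\section{The borderline case}

For $n=2$, Theorem~\ref{B} follows from Yau's criterion. We therefore work in the following setting.

\begin{setup}\label{border}
Let $X$ and $\alpha$ be as in Theorem~\ref{B}, with $n\ge3$. Let $\beta$ be ample and $\alpha_t=\alpha+t\beta$. For small $t>0$ we have $C^{-1}t\le\alpha_t^n\le Ct$ and $c_2(X)\cdot\alpha_t^{n-2}\le Ct$.
\end{setup}

Call a saturated subsheaf $S$ \emph{admissible} if either $S\subset T_X$ has rank strictly between $0$ and $n$, or $S\subset\Sym^m\Omega_X$ has rank one and $m\ge1$. By \cite{CP}, torsion-free quotients of $\Omega_X^{\otimes m}$ have pseudoeffective determinant. So $-c_1(S)$ is pseudoeffective for every admissible $S$.

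\begin{thm}\label{key}
In Setup~\ref{border}, there is an admissible subsheaf $S$ with $c_1(S)\cdot\alpha^{n-1}=0$.
\end{thm}

\begin{proof}
We may assume that $T_X$ is stable for every $\alpha_t$, since a destabilizing subsheaf would have $c_1\equiv0$. We pass to subsequences freely.

\smallskip
\emph{Step 1: Ricci-flat metrics.} Let $h_0$ be the Ricci-flat metric in $\beta$, and $\mu$ its normalized volume form. Choose $t_j\to0$, and let $\omega_j\in\alpha_{t_j}$ be Ricci-flat. Its normalized volume form is again $\mu$. Let $g_j$ be the metric with K\"ahler form $\tilde\omega_j=\omega_j/c_j$, where the constant $c_j\asymp t_j^{1/n}$ is chosen so that $\det g_j=\det h_0$.

The diameters of $\omega_j$ are bounded \cite{Tos}, so their Green functions with respect to $\mu$ are uniformly bounded below \cite{BM}. Consequently,
\begin{equation}\label{green}
\int\Big|f-\int f\,d\mu\Big|\,d\mu\le\frac C{t_j}\int|\ddb f\wedge\omega_j^{n-1}|,\qquad\int(\sup\varphi-\varphi)\,d\mu\le C
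\end{equation}
for all functions $f$ and all $\omega_j$-plurisubharmonic functions $\varphi$.

Let $R_j\ge\log n>1$ be a $\mu$-median of $w_1(h_0,g_j)$. We may assume that each of $R_j$ and $\diam g_j$ is bounded or tends to infinity. By \eqref{CW}, $\int|F_{g_j}|^2\tilde\omega_j^n\le Cc_j^2\to0$. If $\diam g_j$ is bounded, we fix once and for all $m$ and $s_j$ as in Proposition~\ref{bieberbach}.

In Steps 2--5 we show that for each $\ep\in(0,1)$ there is an admissible $S_\ep$ with
\begin{equation}\label{goal}
c_1(S_\ep)\cdot\gamma_\ep\ge-C\ep,\qquad\text{where}\quad\gamma_\ep=\alpha^{n-1}+\ep\,\alpha^{n-2}\beta .
\end{equation}
From now on, $C$ denotes constants independent of both $\ep$ and $j$.

\smallskip
\emph{Step 2: The form $\Psi$.} The curve class $\gamma_\ep$ is movable. By Lemma~\ref{null} with $l=n-2$, it is positive on all nonzero movable divisor classes. Lehmann and Xiao \cite[\S1.1]{LX} show that a class with these two properties is the positive intersection product $\langle L^{n-1}\rangle$ of a big and movable class $L$.

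As $K_X\equiv0$, the class $L$ has an ample model $X\dashrightarrow X'$ \cite{BCHM}. Let $p\colon Y\to X$ and $q\colon Y\to X'$ be a common resolution, and let $\eta$ be the pull-back of a K\"ahler form in the ample class induced by $L$. We are in Setup~\ref{setup}, and we choose $U$ so that $p$ is an isomorphism on it. Every $p$-exceptional divisor is $q$-exceptional, so
\[
D\cdot[\Psi]=p_*D\cdot\gamma_\ep\qquad\text{for all divisors $D$ on $Y$.}
\]
Put $E=p^*T_X$. To prove \eqref{goal}, it suffices to find a subsheaf of $E$ or $\Sym^mE^*$ of the required rank and of degree at least $-C\ep$. We omit $p^*$ from the notation for forms and metrics, and we use $\mu$ as the reference measure.

\smallskip
\emph{Step 3: The metrics $h_j$.} Write $t=t_j\le\ep$. The class $\alpha_t^{n-1}-(t/\ep)\gamma_\ep$ is a non-negative combination of products of nef classes. Set $\chi_0=\omega_j+\sigma\kappa$. Proposition~\ref{dom} gives a K\"ahler form
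\[
\chi=\chi_0+\ddb\varphi,\qquad\sup\varphi=0,\qquad\chi^{n-1}\ge\frac t{2n\ep}\,\Psi .
\]
We choose $\sigma=\sigma_j$ so small that the following conditions hold.
\begin{itemize}
\item The bundle $E$ is $[\chi_0]$-stable \cite[Proposition~3.4]{CGG22}.
\item We have $[\chi_0]^n\le Ct$, $c_2(E)\cdot[\chi_0]^{n-2}\le Ct$ and $[\chi_0]\cdot[\Psi]\le C$.
\item We have $\int|\Lambda_{\chi_0}F_{g_j}|^2\chi_0^n\le[\chi_0]^n$. Indeed, for fixed $j$ the function $|\Lambda_{\chi_0}F_{g_j}|$ is bounded independently of $\sigma$, and it tends to zero almost everywhere as $\sigma\to0$.
\item We have $\int|\varphi|\,d\mu\le C$. Indeed, any $L^1$ limit of $\varphi$ as $\sigma\to0$ descends to an $\omega_j$-plurisubharmonic function with supremum zero, and \eqref{green} applies.
\end{itemize}
Set $M=\sqrt{R_j}$ and
\[
\chi_1=\chi_0+\tfrac12\,\ddb\log(e^\varphi+e^{-M}).
\]
By convexity, $\chi_1\ge\frac12\chi_0+\frac12\frac{e^\varphi}{e^\varphi+e^{-M}}\,\chi$. Hence
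\begin{equation}\label{good}
\Psi\le\frac{C\ep}t\,\chi_1^{n-1}\qquad\text{on }\{\varphi\ge-M\}.
\end{equation}

Let $h_j$ be the Hermite--Einstein metric on $E$ for $\hat\chi=\chi_1+\chi$, scaled so that $\det h_j=\det h_0$. By \eqref{CW} and the Cauchy--Schwarz inequality, $\int|F_{h_j}|\,\hat\chi^n\le Ct$. Since $\hat\chi$ dominates $\chi$, $\chi_1$ and $\omega_j/2$, we obtain
\begin{equation}\label{three}
\int|F_{h_j}\wedge\Psi|\le C\ep,\qquad\int|F_{h_j}\wedge\chi_1^{n-1}|\le Ct,\qquad\int|F_{h_j}\wedge\omega_j^{n-1}|\le Ct .
\end{equation}
By Lemma~\ref{deg}, either \eqref{goal} holds or we may assume that $h_j$ is bounded in measure. We assume the latter. Since $F_{g_j}\wedge\omega_j^{n-1}=0$, it follows from \eqref{Q1}, \eqref{three} and \eqref{green} that
\begin{equation}\label{osc}
\text{each $w_r(h_j,g_j)$ minus its mean is bounded in $L^1(\mu)$.}
\end{equation}

\smallskip
\emph{Step 4: The case $R_j\to\infty$.} As $h_j$ is bounded in measure, $w_1(h_j,g_j)$ exceeds a fixed positive multiple of $R_j$ on a set of measure at least $1/4$. By \eqref{osc}, there are $r$ and $c>0$ such that $f_r(h_j,g_j)\ge3cR_j$ outside a set whose measure tends to zero.

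Apply Proposition~\ref{transport} to $g_j$, $\chi_0$ and $\chi_1$. It yields a metric $g_j'$ whose distance from $g_j$ is at most $C\sqrt{R_j}$ in $L^2(\mu)$, with $\int|F_{g_j'}\wedge\chi_1^{n-1}|\le Ct$. So $f=f_r(h_j,g_j')$ is at least $2cR_j$ outside a set whose measure tends to zero. For the pair $(h_j,g_j')$, \eqref{Q1} and \eqref{three} give
\[
\int Q_r\wedge\chi_1^{n-1}\le Ct,\qquad\int|\ddb f\wedge\chi_1^{n-1}|\le Ct .
\]
Put
\[
\zeta_j=\theta(-2\varphi/M)\cdot\big(1-\theta(f/cR_j)\big).
\]
Both factors tend to $1$ in measure. By Lemma~\ref{trunc}, the first has $\Psi$-energy $O(1/M)$. By the same lemma and \eqref{good}, the second has $\Psi$-energy $O(1/R_j)$ on the support of the first. So $\zeta_j$ is a cut-off sequence.

On its support, $a_r/a_{r+1}\to\infty$ uniformly, and the integral of $Q_r\wedge\Psi$ is at most $C\ep$ by \eqref{good}. By \eqref{Q3}, the assumptions of Lemma~\ref{change} hold with $b=C\ep$. This gives \eqref{goal}.

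\smallskip
\emph{Step 5: The case where $R_j$ is bounded.} Now $w'=w_1(h_j,g_j)$ is bounded on a set of measure at least $1/4$, hence in $L^1(\mu)$ by \eqref{osc}. For the pair $(h_j,g_j)$ we have
\[
\int Q_1\wedge\tilde\omega_j^{n-1}\le Ct_j/c_j^{n-1}\le Cc_j\longrightarrow0 .
\]
Let $w=w_1(h_0,h_j)$. For fixed $K$, consider the support of $\rho_K\,\theta(w/K)\,\theta(w'/K)$. There the metrics $h_0$, $h_j$ and $g_j$ are uniformly equivalent, and $\Psi$ is bounded by a multiple of $\tilde\omega_j^{n-1}$ independent of $j$. By \eqref{Q2}, both $dw'$ and $\nabla^{g_j}-\nabla^{h_j}$ tend to zero there in $L^2(\Psi)$. Letting $K=K_j\to\infty$ slowly, we get a cut-off sequence $\zeta_j$ on whose support this still holds. Given any one sequence of $1$-forms tending to zero in $L^2(g_j)$, we can also arrange that it tends to zero in $L^2(\Psi)$ on that support.

Suppose that $\diam g_j\to\infty$. Let $u_j$ be the distance from an endpoint of a diameter, divided by $\diam g_j$. Then $\zeta_ju_j$ has $\Psi$-energy tending to zero, so $u_j$ subconverges in measure to a constant. But by the Bishop--Gromov inequality, both $\{u_j\le1/3\}$ and $\{u_j\ge2/3\}$ have measure at least $3^{-2n}$. This is a contradiction.

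So $\diam g_j$ is bounded, and we have the sections $s_j$ from Step~1. Apply Lemma~\ref{change} to $\Sym^mE^*$ with the metrics induced by $h_j$, the lines spanned by $s_j$, and the cut-off sequence $\zeta_j\cdot(1-\theta(4|s_j|_{g_j}))$. Both $B'$ and $B''$ tend to zero in $L^2(\Psi)$, so \eqref{goal} follows from \eqref{three}.

\smallskip
\emph{Step 6: Conclusion.} The class $D_\ep=-c_1(S_\ep)$ is integral and pseudoeffective. By \eqref{goal},
\[
D_\ep\cdot\alpha^{n-2}\beta\le C,\qquad0\le D_\ep\cdot\alpha^{n-1}\le C\ep .
\]
Let $\mathcal N\subset N^1(X)_\R$ be spanned by the prime divisors orthogonal to $\alpha^{n-2}\beta$. These are also orthogonal to $\alpha^{n-1}$. By Lemma~\ref{null}, the norm of an effective class in $N^1(X)_\R/\mathcal N$ is bounded by a constant times its degree on $\alpha^{n-2}\beta$. The same holds for pseudoeffective classes by continuity. As $\mathcal N$ is rational, the classes $D_\ep$ have finitely many images in the quotient. So $D_\ep\cdot\alpha^{n-1}$ takes finitely many values, and it vanishes for small $\ep$.
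\end{proof}

\subsection*{Proof of Theorem~\ref{B}}

Assume that \ref{B2} fails.

\smallskip
\emph{Step 1: A contraction.} Every sum of prime divisors orthogonal to $\alpha^{n-1}$ has $\kappa_\sigma=0$. These divisors are thus linearly independent in $N^1(X)_\R$ \cite{Nak}, and in particular finite in number. Let $\phi\colon X\dashrightarrow X'$ contract their sum $N$, as in Lemma~\ref{contract}.

For the sheaf $S$ from Theorem~\ref{key}, the class $-c_1(S)$ has $\kappa_\sigma=0$. So it is represented by an effective $\R$-divisor supported on $N$. The subsheaf induced by $S$ on $X'$ therefore has numerically trivial determinant.

Let $\pi\colon\widetilde X\to X'$ be a quasi-\'etale cover as in the decomposition theorem. Set $\alpha'=\phi_*\alpha$ and $\tilde\alpha=\pi^*\alpha'$. This class is pseudoeffective and has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item For $\widetilde H$ ample, $\vol(\tilde\alpha+t\widetilde H)\ge ct$ for some $c>0$ and all small $t>0$. This holds because $\phi_*$ does not decrease volumes.
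\item If $H$ is an effective Cartier divisor on $\widetilde X$ with $\kappa(H)>0$, then $\tilde\alpha-\delta H$ is not pseudoeffective for any $\delta>0$. Indeed, $\phi^*\alpha'-\alpha$ is supported on $N$, so $\phi^*\alpha'\cdot\alpha^{n-1}=0$. Pseudoeffectivity would give $\phi^*\pi_*H\cdot\alpha^{n-1}=0$, and \ref{B2} would hold.
\end{enumerate}

\smallskip
\emph{Step 2: The cover is abelian.} The variety $\widetilde X$ is neither ICY nor IHS. Otherwise its holonomy would be $SU(n)$ or $Sp(n/2)$, which acts irreducibly on all symmetric powers. By the Bochner principle \cite{GGK}, $T_{\widetilde X}$ and the reflexive symmetric powers of $\Omega_{\widetilde X}$ would then be stable, contradicting the existence of $S$.

Suppose that $\widetilde X=W_1\times W_2$, with $W_1$ an irreducible factor and $\dim W_2>0$. Then $\tilde\alpha=\alpha_1+\alpha_2$ with $\alpha_i$ pseudoeffective on $W_i$. By (ii), neither $\alpha_i$ is big. The volume is locally Lipschitz, and multiplicative on products up to a constant. So $\vol(\tilde\alpha+t\widetilde H)=O(t^2)$, contradicting (i).

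Hence $\widetilde X=T$ is an abelian variety. Passing to the Galois closure, we have $X'=T/G$.

\smallskip
\emph{Step 3: The contraction is a morphism.} View $\tilde\alpha$ as a constant semipositive form. By (i) and (ii), its kernel is a line $\ell$. This line is not tangent to a proper abelian subvariety $T_0$, since $\tilde\alpha$ would then dominate a small ample class from $T/T_0$, against (ii). So no proper nonempty subvariety of $T$ is invariant under translation along $\ell$.

This has two consequences. First, $\tilde\alpha^d\cdot Z>0$ for every subvariety $Z$ of dimension $0<d<n$, as otherwise $\ell$ would be tangent to $Z$. Second, a closed positive current $\Theta\in\tilde\alpha$ satisfies $\Theta\wedge\tilde\alpha^{n-1}=0$, so it is invariant along $\ell$. By Siu's theorem, all its Lelong numbers vanish.

Let $p,q$ be a common resolution of $X$ and $X'$. The negativity lemma gives $q^*\alpha'=p^*\alpha+F$ with $F\ge0$. Adding $[F]$ to a closed positive current in $p^*\alpha$, we get the pull-back of a current in $\alpha'$. If $F\ne0$, its lift to $T$ has a positive Lelong number along a divisor over $T$, and hence at a point of $T$. So $F=0$. A curve contracted by $p$ is then trivial on $q^*\alpha'$, so it is contracted by $q$. Thus $\phi$ is a morphism and $\alpha=\phi^*\alpha'$. It is crepant because both canonical classes are numerically trivial.

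\smallskip
\emph{Step 4: Freeness in codimension two.} Let $Z$ run through the components of codimension two of the singular locus of $X'$. Transversally to $Z$ we have a Du Val singularity, of rank $r_Z$ and with group $G_Z$. Comparing Euler numbers on a general complete intersection surface, as in \cite{SBW}, gives
\[
0=c_2(X)\cdot\alpha^{n-2}=\corb(X')\cdot\alpha'^{\,n-2}+\sum_Z\Big(r_Z+1-\frac1{|G_Z|}\Big)\,\alpha'^{\,n-2}\cdot Z .
\]
Here $\corb(X')=0$, and every term of the sum is positive by Step~3. So there is no such $Z$. As $G$ acts freely in codimension one, every point with nontrivial stabilizer maps to a singular point. Hence $G$ acts freely in codimension two, and \ref{B1} holds.\qed

\begin{proof}[Proof of Corollary~\ref{C}]
If \ref{C2} holds, any ample class satisfies \ref{C1}. Conversely, \ref{C1} implies $\nu(\alpha)\ge n-1$. If $\nu(\alpha)=n$, then $X\cong T/G$ by \ref{A2}. If $\nu(\alpha)=n-1$, then \ref{B1} holds. The morphism there contracts no divisor, since such a divisor would be orthogonal to $\alpha^{n-1}$. It is therefore an isomorphism, as $T/G$ is $\Q$-factorial. In both cases $T\to X$ is \'etale by purity, and $T$ is projective.
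\end{proof}

\section{Open questions}\label{sec open}

\subsection{Torus factors}

The natural common form of Theorem~\ref{B} and of the product examples is the following.

\begin{conj}\label{conj}
Let $X$ be a compact K\"ahler klt space with $c_1(X)=0$. Let $\alpha$ be nef with $\nu(\alpha)\ge n-1$ and $\corb(X)\cdot\alpha^{n-2}=0$. Then $X$ is bimeromorphic to a quasi-\'etale quotient of a product $T\times W$, where $T$ is a torus of positive dimension.
\end{conj}

Theorem~\ref{A} settles the case $\nu(\alpha)=n$. For projective manifolds and $\alpha\in N^1(X)_\R$, Theorem~\ref{B} reduces the conjecture to case \ref{B2}. There our argument stops: the subsheaf of Theorem~\ref{key} has degree zero on $\alpha^{n-1}$, but we do not show that it has degree zero on $\alpha^{n-2}\beta$.

As evidence, suppose that $X$ is smooth and that $\alpha$ is semiample with $\nu(\alpha)=n-1$. (For rational $\alpha$, numerical semiampleness is asserted in the preprint \cite{OAI}, which we have not used.) Oguiso's argument \cite{Ogu} then applies. The class $\alpha$ defines an elliptic fibration, and the preimage of a general complete intersection curve has Euler number zero. So the $j$-invariant is constant, and the conjecture follows from \cite[Theorem~44]{Kol}.

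\subsection{Singular spaces}

We expect that a version of Theorem~\ref{B} holds for klt varieties. The main missing ingredient in our approach is Proposition~\ref{bieberbach} for singular Ricci-flat metrics.

\end{document}
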